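# A short proof of the Katsurada–Kawamura formula for a Koecher–Maass series of half-integral weight

Claude

*Autonomous unpublished manuscript*

**Abstract.** Katsurada and Kawamura computed the Koecher–Maass series of the half-integral weight form attached to the first Fourier–Jacobi coefficient of a Duke–Imamoğlu–Ikeda lift. We give a short proof of their theorem that treats all primes alike. In suitable variables $u,w$, each local factor is symmetric. A restriction on its poles and a degree bound then force its numerator to be $c_0+c_1uw$, and only the constant term has to be computed by counting.

## 1. Introduction

Let $k$ and $n$ be positive even integers, and put
$$n=2r+2,\qquad m=2r+1,\qquad \kappa=k-n/2 .$$
Let $h$ be a cuspidal Hecke eigenform of weight $\kappa+1/2$ in the Kohnen plus space for $\Gamma_0(4)$, and let $f$ be the corresponding primitive form of weight $2\kappa$. Write
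$$L(s,h)=\sum_{N\ge1}c_h(N)N^{-s},\qquad L(s,f)=\prod_p(1-\beta_pp^{\kappa-1/2-s})^{-1}(1-\beta_p^{-1}p^{\kappa-1/2-s})^{-1}.$$

Let $S_j(R)$ and $\mathcal L_j(R)$ be the sets of symmetric and of half-integral matrices of size $j$ over $R$. Put $T[x]={}^txTx$, and for $T$ of size $n$ put $D(T)=(-1)^{n/2}\det(2T)$. If $T\in\mathcal L_n(\mathbb Z)$ is positive definite, write $D(T)=d\mathfrak f^2$ with $d$ a fundamental discriminant and $\mathfrak f\ge1$. The $T$-th Fourier coefficient of the Duke–Imamoğlu–Ikeda lift $I_n(h)$ is [Ik1]
$$c(T)=c_h(|d|)\,\mathfrak f^{\kappa-1/2}\prod_p\widetilde F_p(T,\beta_p),\tag{1.1}$$
where $\widetilde F_p$ is the normalized Siegel series recalled in Section 2.

For $T=\begin{pmatrix}1&\rho/2\\{}^t\rho/2&T'\end{pmatrix}\in\mathcal L_n(R)$ put $A(T)=4T'-{}^t\rho\rho$. Then
$$T[(x_0,x)]=(x_0+\rho x/2)^2+\tfrac14A(T)[x],\qquad \det A(T)=(-1)^{r+1}4^rD(T).\tag{1.2}$$
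Let $\mathcal L'_m(R)$ be the set of all such $A(T)$, for $R=\mathbb Z$ or $\mathbb Z_p$. The matrix $A(T)$ determines $\rho$ modulo $2$. Hence, by (1.2), the $GL_m(R)$-class of $A(T)$ determines the $GL_n(R)$-class of $T$.

Let $\sigma=\sigma_{n-1}(\phi_{I_n(h),1})$ be the image of the first Fourier–Jacobi coefficient of $I_n(h)$ under Ibukiyama's isomorphism [Ib]. By definition its Fourier coefficients are supported on $\mathcal L'_m(\mathbb Z)$, and $c_\sigma(A(T))=c(T)$. Its Koecher–Maass series is
$$L(s,\sigma)=\sum_{A\in\mathcal L'_m(\mathbb Z)_{>0}/SL_m(\mathbb Z)}\frac{c_\sigma(A)}{\#SO(A)\,(\det A)^s},$$
where $SO(A)$ is the stabilizer of $A$ in $SL_m(\mathbb Z)$. Put $\Gamma_{\mathbb C}(s)=2(2\pi)^{-s}\Gamma(s)$ and $\widetilde\xi(s)=\Gamma_{\mathbb C}(s)\zeta(s)$.

**Theorem 1** (Katsurada–Kawamura [KK, Theorem 2.1]). *For $\operatorname{Re}s\gg0$,*
$$\begin{aligned}L(s,\sigma)={}&2^{-\delta_{2,n}-s(n-2)-(n-2)/2}\prod_{i=1}^{r}\widetilde\xi(2i)\,\Big\{L(s-n/2+1,h)\prod_{i=1}^{r}L(2s-n+2i+1,f)\\&\qquad+(-1)^{n(n-2)/8}L(s,h)\prod_{i=1}^{r}L(2s-n+2i,f)\Big\}.\end{aligned}$$

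### Earlier work

The only earlier proof I know is that of [KK], which follows the method of Ibukiyama and Katsurada [IK1, IK2]. Siegel's mass formula reduces the theorem to a local sum. That sum is cut into strata, and a system of reduction formulas expresses each stratum through the zeta functions evaluated by Ibukiyama and Saito [IS]. At $p=2$ this requires additional strata, identities between dyadic densities, and Watson's canonical forms. For the integral weight form $I_n(h)$ itself, Katsurada [Ka2] obtains the local factors quickly by quoting another explicit evaluation, due to Saito [Sa].

### What is new

The new contribution is the proof of the local formula, Proposition 4. We show that the local factor is determined by three qualitative properties and one elementary volume. No stratum sum is evaluated. The explicit formulas of [IS] and [Sa], the reduction formulas, Jordan decompositions and dyadic canonical forms are not used, and $p=2$ needs no separate argument. No lemma of [KK] is assumed.

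Three ideas are retained from [IS, IK1, IK2, KK]: the reduction to two Euler products, the passage to primitive densities, and the use of the functional equation of the Siegel series to cancel factors.

Besides basic facts on quadratic forms and Weil's Gauss integral, we quote four standard results, all of which [KK] also uses. They are the functional equation (2.2), Kitaoka's formula (2.3), the mass formula (6.1), and the Shimura–Kohnen relation (6.4).

## 2. Local notation and standard facts

In Sections 2–5 fix a prime $p$ and a fundamental discriminant $d$, and put
$$q=p^{-1},\qquad \xi=\Big(\frac dp\Big)\in\{0,\pm1\}.$$
Let $\nu$ be the valuation of $\mathbb Q_p$, let $(\ ,\ )$ be the Hilbert symbol, and let $\psi$ be an additive character with kernel $\mathbb Z_p$. We give $\mathbb Z_p$ volume $1$. The group $\mathbb Z_p^{\times2}$ of squares of units contains $1+4p\mathbb Z_p$ and has volume $\frac12|2|_p(1-q)$.

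### Siegel series

For any $T\in\mathcal L_n(\mathbb Z_p)$ put
$$b(T,Y)=\sum_{B\in S_n(\mathbb Q_p)/S_n(\mathbb Z_p)}\psi(\operatorname{tr}TB)\,Y^{\nu([B\mathbb Z_p^n+\mathbb Z_p^n:\mathbb Z_p^n])}.$$
Each coefficient of this power series is a finite sum of characters. It is therefore *locally constant on all of $\mathcal L_n(\mathbb Z_p)$*, including at the singular matrices.

Suppose that $D(T)\in d\,\mathbb Q_p^{\times2}$. Since $D(T)\equiv0,1 \pmod{4\mathbb Z_p}$, we have $D(T)\in dp^{2e}\mathbb Z_p^{\times2}$ for an integer $e=e(T)\ge0$. The Laurent polynomial $\widetilde F=\widetilde F_p$ is defined by
$$X^{e(T)}\widetilde F(T,X)=\frac{(1-\xi p^{n/2}Y)\,b(T,Y)}{(1-Y)\prod_{i=1}^{n/2}(1-p^{2i}Y^2)},\qquad Y=p^{-(n+1)/2}X.\tag{2.1}$$
The right side is a polynomial in $X$ with constant term $1$. The functional equation ([Ka1]; see also [Ik2]) states that
$$\widetilde F(T,X^{-1})=\widetilde F(T,X).\tag{2.2}$$

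Kitaoka's formula [Ki1] expresses $b$ through primitive densities:
$$\begin{gathered}b(T,Y)=\sum_g(p^{n+1}Y^2)^{\nu(\det g)}\,b^*(T[g^{-1}],Y),\\ b^*(T,Y)=(1-Y)(1+\epsilon p^{n-\tau/2}Y)\prod_{i=1}^{n-1-\lfloor\tau/2\rfloor}(1-p^{2i}Y^2).\end{gathered}\tag{2.3}$$
Here $g$ runs over the nonsingular classes in $GL_n(\mathbb Z_p)\backslash M_n(\mathbb Z_p)$ with $T[g^{-1}]$ half-integral. The integer $\tau$ is the codimension of the subspace $\{x\in\mathbb F_p^n:T[x]=0,\ 2Tx=0\}$. For odd $\tau$ we have $\epsilon=0$. For even $\tau$ we have $\epsilon=1$ or $-1$ according as the form induced on the quotient is hyperbolic or not.

We use (2.3) only through the following consequence:
$$X^{e(T)}\widetilde F(T,X)=\sum_gX^{2\nu(\det g)}\,G(T[g^{-1}],X),\tag{2.4}$$
where
$$G(T,X)=\begin{cases}1&\text{if }p\nmid D(T),\\(1-\xi q^{1/2}X)\cdot(\text{a polynomial of degree}\le n-1-\tau)&\text{if }p\mid D(T).\end{cases}\tag{2.5}$$
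Indeed, in the first case $\tau=n$ and $\epsilon=\xi$. In the second case $\tau<n$, so $b^*$, which has degree $2n-\tau$, is divisible by the denominator in (2.1), which has degree $n+1$.

### Hasse invariants and Weil constants

For $A\in S_j(\mathbb Q_p)$ equivalent to $\operatorname{diag}(a_1,\dots,a_j)$ with all $a_i\neq0$, put
$$\varepsilon(A)=\prod_{i<i'}(a_i,a_{i'}),\qquad \gamma(A)=\prod_i\gamma(a_i).$$
Here $\gamma(a)$ is the Weil constant of $\psi(ax^2)$. It has modulus $1$ and depends only on the square class of $a$. We use the following two identities ([We]; see [Ik2, §§1–2]):
$$\gamma(a)\gamma(a')=\gamma(1)\gamma(aa')\,(a,a'),\tag{2.6}$$
$$\int_{\mathbb Z_p^j}\psi(B[v])\,dv=\gamma(B)\,|\det 2B|_p^{-1/2}\qquad\text{if }(4B)^{-1}\in S_j(\mathbb Z_p).\tag{2.7}$$

For $A$ of size $m=2r+1$, normalize the Hasse invariant by
$$\eta(A)=\varepsilon(A)\,(-1,-1)^{r(r+1)/2}\,((-1)^r,\det A).\tag{2.8}$$
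This equals $1$ for the sum of $r$ hyperbolic planes and a line. Forms of given size over $\mathbb Q_p$ are classified by the determinant and $\varepsilon$, so $\eta(A)=1$ exactly when $A$ has this shape.

By (2.6), $\gamma(A)=\gamma(1)^{m-1}\gamma(\det A)\,\varepsilon(A)$. Thus *$\eta$ is a constant multiple of $\gamma$ once the square class of $\det A$ is fixed.*

### The domain of integration

Index the coordinates of $\mathbb Z_p^n$ by $0,\dots,m$. Let $\Omega=\{T\in\mathcal L_n(\mathbb Z_p):T_{00}=1\}$, with its translation-invariant probability measure $\mu$. Put
$$\Omega_d=\{T\in\Omega:D(T)\in d\,\mathbb Q_p^{\times2}\},\qquad \eta(T)=\eta(A(T)),\qquad V_p=\tfrac12|d|_p\prod_{i=0}^r(1-q^{2i+1}).$$

## 3. The possible poles

For $l\in\{0,1\}$, a *weight of type $l$* is a function
$$\omega(A)=(c,\det A)\,\gamma(A)^l,\qquad c\in\mathbb Q_p^\times,$$
on nonsingular symmetric matrices of all sizes. Weights are invariant under equivalence and multiplicative in orthogonal sums.

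A *test function* is a locally constant function of compact support. For a test function $\Phi$ on $S_j(\mathbb Q_p)$ put
$$Z_j(\Phi,\omega;y)=\int_{S_j(\mathbb Q_p)}\Phi(A)\,\omega(A)\,y^{\nu(\det A)}\,dA\qquad(0<|y|\le1).$$
The integrand is bounded, so Fubini's theorem applies throughout. Let
$$J_0=\{2\}\cup\{3,5,7,\dots\},\qquad J_1=\{2,4,6,\dots\}.$$

**Lemma 2.** *If $\omega$ has type $l$, then*
$$Z_j(\Phi,\omega;y)\prod_{i\in J_l,\ i\le j+1}(1-q^iy^2)\in\mathbb C[y,y^{-1}].$$

Statements of this kind are known; compare the appendix to §4 of [PR] and the functional equations in [Sw, Ik2]. We give a direct proof. Its last step is a reduced form of F. Sato's induction, as presented in [Ik2, §2], and computes no gamma factor.

*Proof.* We use induction on $j$, the case $j=0$ being trivial. Write $A=\begin{pmatrix}a&{}^tv\\v&A'\end{pmatrix}$.

*Step 1: functions vanishing at the origin.* Suppose that $\Phi$ is supported in $\{a\ne0\}$. There $A$ is equivalent to $a\perp(A'-a^{-1}v\,{}^tv)$. Taking the second summand as a new variable in place of $A'$ shows that $Z_j(\Phi,\omega;y)$ is a $\mathbb C[y^{\pm1}]$-linear combination of integrals $Z_{j-1}(\cdot,\omega;y)$.

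Every nonzero symmetric matrix is $GL_j(\mathbb Z_p)$-equivalent to one with $a\ne0$. By a partition of unity, the same conclusion holds whenever $\Phi(0)=0$. For such $\Phi$, the factors with $i\le j$ therefore suffice.

*Step 2: homogeneity.* Let $g=\operatorname{diag}(p,1,\dots,1)$. For any $\Phi$, the function $\Phi(A)-\Phi(A[g^{-1}])$ vanishes at $0$. Its zeta integral is
$$(1-q^{j+1}y^2)\,Z_j(\Phi,\omega;y).$$
By Step 1, this proves the lemma when $j+1\in J_l$.

Now suppose that $j+1\notin J_l$, so that $j\ge2$. We must exclude poles at $y^2=p^{j+1}$. By Step 1 and linearity, it is enough to do so for a single $\Phi$ with $\Phi(0)\ne0$.

*Step 3: one test function.* Let $c$ be the parameter of $\omega$, and put
$$x=-pc,\qquad M=(4px)^{-1}\mathbb Z_p,\qquad \phi(a)=\psi(xa)1_M(a).$$
For all $z\in\mathbb Q_p$ we have
$$\int\phi(a+z)\,\omega(a)\,y^{\nu(a)}\,da=\phi(z)\,Z_1(\phi,\omega;y).\tag{3.1}$$
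This is clear if $z\in M$. If $z\notin M$, then $a+4M\subset a(1+4p\mathbb Z_p)$ for $a\in-z+M$. Thus $\omega(a)y^{\nu(a)}$ is constant on the cosets of $4M$ in the domain of integration, while $\psi(x\,\cdot)$ is nontrivial on $4M$. So both sides vanish.

Let $\Phi'$ be the characteristic function of $4xS_{j-1}(\mathbb Z_p)$, and take
$$\Phi(A)=\phi(a)\,1_{\mathbb Z_p^{j-1}}(v)\,\Phi'(A').$$
For nonsingular $A'$, the matrix $A$ is equivalent to $(a-A'^{-1}[v])\perp A'$. So (3.1), with $z=A'^{-1}[v]$, performs the integration over $a$.

Next, $\phi(z)$ is the average of $\psi(x\theta z)$ over $\theta\in1+4p\mathbb Z_p$. Each $\theta$ is the square of a unit and can be absorbed into $v$. For $A'$ in the support of $\Phi'$, formula (2.7) therefore gives
$$\int_{\mathbb Z_p^{j-1}}\phi(A'^{-1}[v])\,dv=|2x|_p^{-(j-1)/2}\,\gamma(xA')\,|\det A'|_p^{1/2}.$$

By (2.6), $\omega(A')\gamma(xA')$ is a constant multiple of a weight $\omega'(A')$ of type $1-l$. When $l=1$, this weight is $(-cx,\det A')=(p,\det A')$. Altogether,
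$$Z_j(\Phi,\omega;y)=\text{const}\cdot Z_1(\phi,\omega;y)\,Z_{j-1}(\Phi',\omega';q^{1/2}y).$$
The first factor is regular at $y^2=p^{j+1}$, since $j\ge2$. For the second there are two cases.

- If $l=0$, then $j+1$ is even. By induction, the second factor can have nonzero poles only where $y^2$ is an odd power of $p$.
- If $l=1$, then $j-1$ is odd. Scaling $A'$ by a unit $\theta$ with $(p,\theta)=-1$ shows that the second factor is zero.

In both cases there is no pole at $y^2=p^{j+1}$. ∎

## 4. The constant term

**Lemma 3.** *For $l=0,1$,*
$$\int_{\{T\in\Omega_d\,:\,e(T)=0\}}\eta(T)^l\,d\mu=|d|_p^{\,lr}\,V_p .$$

*Proof.* Denote the integral by $W_l(r)$. Let $\lambda$ be the Haar probability measure on $\mathcal L_{2r+2}(\mathbb Z_p)$, and let $\Sigma_r$ be the subset where $D(T)\in d\,\mathbb Z_p^{\times2}$. Let $H$ be the binary form $xy$, and put
$$N(z)=z_1^2+dz_1z_2+\tfrac{d^2-d}4z_2^2,\qquad \chi=(d,\cdot).$$
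The character $\chi$ has conductor $d\mathbb Z_p$. Its kernel is the set of nonzero values of $N$ on $\mathbb Q_p^2$.

*Step 1: every $T\in\Sigma_r$ is equivalent over $\mathbb Z_p$ to $c\,(H^r\perp N)$ for a unit $c=c(T)$.* No proper overlattice is integral for $T$, since it would have $e<0$.

If $r\ge1$, then $T$ is isotropic. This is automatic unless $r=1$ and $d$ is a square in $\mathbb Q_p$. In that case $2T$ is unimodular, and a nontrivial zero modulo $p$ lifts by Hensel's lemma. A primitive isotropic vector $v$ has $2Tv\not\equiv0\pmod p$, since otherwise $v/p$ could be adjoined to the lattice. So $v$ lies in a plane $H$, which splits off.

By induction we reach a binary form. It is primitive and so represents a unit $c$. Rescaling and shearing the second basis vector turns it into $cN$. Since $cH\sim H$, the claim follows.

For $T\in\Sigma_r\cap\Omega$, (1.2) and Witt cancellation show that $\eta(T)=1$ if and only if $cN\sim N$ over $\mathbb Q_p$. Hence $\eta(T)=\chi(c(T))$.

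*Step 2: counting vectors.* For $T\in\Sigma_r$ and $v\in\mathbb Z_p^n$ define
$$\Psi_0=\mathbf 1\{T[v]\in\mathbb Z_p^\times\},\qquad \Psi_1=\chi\big(c(T)T[v]\big)\,\Psi_0,\qquad \Psi_2=\mathbf 1\{T[v]\equiv0,\ 2Tv\not\equiv0 \bmod p\}.$$
By Step 1, their integrals over $v$ do not depend on $T$. We compute them for $T[v]=x\cdot y+N(z)$, where $x,y\in\mathbb Z_p^r$. With $a_r=(1-q)(1-\xi q^{r+1})$, they are
$$\int\Psi_0\,dv=a_r,\qquad \int\Psi_1\,dv=|d|_p^{\,r}a_r,\qquad \int\Psi_2\,dv=q(1-q^{2r})\frac{a_r}{a_{r-1}},\tag{4.1}$$
the last for $r\ge1$.

For the first formula, $T[v]$ is uniformly distributed when $x\not\equiv0 \pmod p$, and $N(z)$ is a unit with probability $(1-q)(1-\xi q)$.

For the third, the vectors with $T[v]\equiv0$ and $2Tv\equiv0$ have volume $q^{2r+1+|\xi|}$. So the integral is $1-a_r-q^{2r+1+|\xi|}$, which equals the stated value.

The second formula is clear if $\xi\neq0$, since $\chi$ is then trivial on units. Let $\xi=0$ and fix $x$. If $x\in d\mathbb Z_p^r$, then $\Psi_1=\Psi_0$, and the integral over $(y,z)$ is $1-q=a_r$. Otherwise $x\cdot y$ is uniformly distributed on an ideal $\mathfrak a\supsetneq d\mathbb Z_p$. The units in $N(z)+\mathfrak a$ are stable under the group $(1+\mathfrak a)\cap\mathbb Z_p^\times$, on which $\chi$ is nontrivial. So the integral over $y$ vanishes. This proves (4.1).

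*Step 3: double counting.* The group $GL_n(\mathbb Z_p)$ preserves $\lambda$ and is transitive on primitive vectors. Each $\Psi_i$ vanishes on imprimitive vectors. Hence, with $\mathbf e_0,\dots,\mathbf e_m$ the standard basis,
$$(1-q^{2r+2})\int_{\Sigma_r}\Psi_i(T,\mathbf e_0)\,d\lambda=\lambda(\Sigma_r)\int\Psi_i\,dv.\tag{4.2}$$
For $i=0,1$, dividing $T$ by the unit $T_{00}$ shows that the integral on the left is $(1-q)W_i(r)$. In particular, $W_1(r)=|d|_p^rW_0(r)$.

For $i=2$ and $r\ge1$, the integral on the left is $q(1-q^{2r+1})\lambda(\Sigma_{r-1})$. Indeed, $q(1-q^{2r+1})$ is the probability that $p\mid T_{00}$ and some $2T_{0j}$ is a unit. For the least such $j$, the plane spanned by $\mathbf e_0,\mathbf e_j$ has discriminant in $\mathbb Z_p^{\times2}$ and splits off. The matrix of its complement is the remaining block of $T$, translated by a half-integral matrix that depends only on rows $0$ and $j$. So the complement is Haar distributed.

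Comparing (4.2) for $i=0$ and $i=2$, and then using the case $i=0$ with $r-1$ in place of $r$, gives
$$W_0(r)=(1-q^{2r+1})\frac{\lambda(\Sigma_{r-1})\,a_{r-1}}{(1-q)(1-q^{2r})}=(1-q^{2r+1})\,W_0(r-1).$$
Finally, for $r=0$ the discriminant $\rho^2-4T'$ is uniformly distributed on $\{0,1\}+4\mathbb Z_p$, a set of volume $|2|_p$. Thus $W_0(0)=\frac12|d|_p(1-q)$. ∎

## 5. The local formula

For $l=0,1$ define
$$P_l(u,w)=V_p^{-1}\int_{\Omega_d}\eta(T)^l\,\widetilde F(T,u/w)\,(uw)^{e(T)}\,d\mu(T).$$
By (2.1) and (2.2), the integrand is a symmetric homogeneous polynomial in $u,w$ of degree $2e(T)$. So $P_l\in\mathbb C[[u,w]]$ is symmetric and has only terms of even total degree. By Lemma 3, its constant term is $c_0=|d|_p^{\,lr}$.

Put $j_0=2$ and $j_1=n$, and define
$$E_l(z)=(1-q^{j_l}z)\prod_{i=1}^r(1-q^{2i+1-l}z),\qquad E_l^*(z)=\prod_{i=1}^r(1-q^{2i+2-l}z).$$
Then $E_l(y^2)$ is the product in Lemma 2 for $j=m$. Moreover,
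$$E_l(z)E_l^*(z)=\prod_{i=2}^n(1-q^iz),\qquad E_l(z)=(1-q^{j_l}z)\,E_l^*(pz).\tag{5.1}$$

**Proposition 4.** *For every prime $p$ and $l=0,1$,*
$$P_l(u,w)=|d|_p^{\,lr}\,\frac{1-\xi q^{j_l+1/2}\,uw}{E_l(u^2)\,E_l(w^2)}.$$

*Proof.* Put $R=E_l(u^2)E_l(w^2)P_l$ and $X=u/w$. The integrand defining $P_l$ is
$$\eta(T)^l\cdot X^{e(T)}\widetilde F(T,X)\cdot w^{2e(T)}.$$

*Step 1: each coefficient of $R$ with respect to $w$ is a polynomial in $u$.* With $\xi$ fixed, the coefficient of $X^i$ on the right of (2.1) is a locally constant function $\Phi_i$ on all of $\Omega$. The coefficient of $u^i$ in $P_l$ is
$$w^{-i}\,V_p^{-1}\int_{\Omega_d}\Phi_i(T)\,\eta(T)^l\,w^{2e(T)}\,d\mu .$$

Use $(\rho,A)$, with $A=A(T)$, as coordinates in place of $(\rho,T')$. The Jacobian is constant, and integrating out $\rho$ turns $\Phi_i$ into a test function on $S_m(\mathbb Q_p)$. By (1.2), $2e(T)-\nu(\det A)$ is constant on $\Omega_d$, and $\Omega_d$ is defined by fixing the square class of $\det A$. The characteristic function of that condition, multiplied by $\eta^l$, is a finite linear combination of weights of type $l$.

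By Lemma 2, the coefficient of $u^i$ in $E_l(w^2)P_l$ is therefore a Laurent polynomial in $w$. Being a power series, it is a polynomial. The same then holds for $R$, and the claim follows by symmetry.

*Step 2: a degree bound.* Insert (2.4) into the definition of $P_l$. Choose the representatives $g$ upper triangular, with diagonal entries $p^{t_0},\dots,p^{t_m}$ and with the $i$ entries above $p^{t_i}$ taken modulo $p^{t_i}$. Since $T_{00}=1$, the matrix $T[g^{-1}]$ can be half-integral only if $t_0=0$. It then lies in $\Omega_d$.

For such $g$, the map $T\mapsto T[g]$ sends $\Omega$ into itself. It has determinant $(\det g)^{n+1}$ on $S_n(\mathbb Q_p)$ and fixes the coordinate $T_{00}$, so it multiplies $\mu$ by $|\det g|_p^{n+1}$. It also preserves $\eta$ and raises $e$ by $\nu(\det g)$. After this change of variables, the sum over $g$ factors out as
$$\prod_{i=1}^m\ \sum_{t\ge0}p^{it}\,(q^{n+1}X^2w^2)^t=\prod_{i=2}^n(1-q^iu^2)^{-1}.$$
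By (5.1), we obtain the following identity in $\mathbb C[X][[w]]$, where $u=Xw$:
$$E_l^*(u^2)\,R=E_l(w^2)\,K,\qquad K=V_p^{-1}\int_{\Omega_d}\eta(T)^l\,G(T,X)\,w^{2e(T)}\,d\mu.\tag{5.2}$$
On $\Omega$ we have $\tau\ge1$. So (2.5) shows that $K$ has degree at most $2r+|\xi|$ in $X$. Hence $E_l^*(u^2)R$ has degree at most $2r+|\xi|$ in $u$.

*Step 3: conclusion.* The polynomial $E_l^*(u^2)$ has degree $2r$. By Steps 1 and 2, $R$ has degree at most $|\xi|$ in $u$. By symmetry, the same bound holds in $w$. Since only even total degrees occur,
$$R=c_0+c_1uw,\qquad\text{with }c_1=0\text{ if }\xi=0 .$$

If $\xi=\pm1$, set $X=\xi p^{1/2}$ in (5.2). By (2.5), $G(T,X)$ becomes $1$ when $e(T)=0$ and $0$ otherwise, so $K$ becomes $c_0$. Also $u^2=pw^2$. The second identity in (5.1) now gives
$$c_0+c_1\xi p^{1/2}w^2=c_0(1-q^{j_l}w^2).$$
Thus $c_1=-\xi q^{j_l+1/2}c_0$. ∎

*Remark.* Proposition 4 corresponds to [KK, Theorem 4.4.1], in a different normalization. The denominator in part (2) of that theorem is misprinted in the arXiv version. The one obtained here is the one that Theorem 1 requires.

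## 6. Proof of Theorem 1

### The mass of a genus

For positive definite $A\in S_m(\mathbb Z)$, let $M(A)=\sum 1/\#SO(A')$, summed over the $SL_m(\mathbb Z)$-classes in the genus of $A$. Siegel's mass formula ([Si]; [Ki2, §6.8]) for $m=2r+1$ reads
$$M(A)=2^{2-\delta_{2,n}}\prod_{i=1}^r\Gamma_{\mathbb C}(2i)\cdot(\det A)^{r+1}\prod_p\alpha_p(A)^{-1}.\tag{6.1}$$
We use Siegel's normalization
$$\alpha_p(A)=\tfrac12\lim_{a\to\infty}p^{-am(m-1)/2}\,\#\{g\in M_m(\mathbb Z/p^a\mathbb Z):A[g]\equiv A \bmod p^a\}.$$

Let $\mathcal O_p$ be the $GL_m(\mathbb Z_p)$-orbit of $A$, which is open in $S_m(\mathbb Z_p)$. The map $g\mapsto A[g]$ carries the additive measure on $GL_m(\mathbb Z_p)$ to a multiple of $dA$ on $\mathcal O_p$. Comparing the volume of $A+p^aS_m(\mathbb Z_p)$ with that of its preimage shows that the multiple is $2\alpha_p(A)$. Hence, with $q=1/p$,
$$\alpha_p(A)^{-1}=2\operatorname{vol}(\mathcal O_p)\prod_{i=1}^m(1-q^i)^{-1}.$$

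The set $\mathcal L'_m(\mathbb Z_p)$ is the disjoint union of the cosets $-{}^t\rho\rho+4\mathcal L_m(\mathbb Z_p)$, with $\rho$ taken modulo $2\mathbb Z_p^m$. So it has volume $|2|_p^{m(m+1)/2}$, and $T\mapsto A(T)$ carries $\mu$ to the uniform probability measure $\mu_p$ on it.

Now let $A\in\mathcal L'_m(\mathbb Z)$. By (1.2), $\det A=4^r|d|\mathfrak f^2$, where $d$ is a fundamental discriminant of sign $(-1)^{n/2}$. The definition of $V_p$ gives
$$\alpha_p(A)^{-1}=|2|_p^{(2r+1)(r+1)}\,|d|_p\,\frac{\mu_p(\mathcal O_p)}{V_p}\prod_{i=1}^r(1-q^{2i})^{-1}.$$
Substituting this in (6.1), we get
$$M(A)=2C\,|d|^r\,\mathfrak f^{\,n}\prod_p\frac{\mu_p(\mathcal O_p)}{V_p},\qquad C=2^{-\delta_{2,n}-r}\prod_{i=1}^r\widetilde\xi(2i).\tag{6.2}$$

### The sum over genera

Fix $d$ and $\mathfrak f$. Consider families of orbits $\mathcal O_p\subset\mathcal L'_m(\mathbb Z_p)$ with determinants in $4^r|d|\mathfrak f^2\,\mathbb Z_p^{\times2}$. Such a family comes from a positive definite genus if and only if $\prod_p\varepsilon(\mathcal O_p)=1$ [Ca, Chapters 6 and 9]. That genus lies in $\mathcal L'_m(\mathbb Z)$, because this set is defined by a congruence at $2$.

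By (2.8) and Hilbert reciprocity, the characteristic function of the product condition is
$$\frac12\sum_{l=0,1}(-1)^{lr(r+1)/2}\prod_p\eta(\mathcal O_p)^l .$$
For $p\nmid2d\mathfrak f$ there is only one orbit, and on it $\eta=\widetilde F_p=\mu_p(\mathcal O_p)/V_p=1$.

By (1.1), $c_\sigma$ is constant on genera. So (6.2) shows that the sum of $c_\sigma(A)/\#SO(A)$ over the classes of determinant $4^r|d|\mathfrak f^2$ is
$$C\,c_h(|d|)\,|d|^r\,\mathfrak f^{\,\kappa+n-1/2}\sum_{l=0,1}(-1)^{lr(r+1)/2}\prod_p\frac1{V_p}\int_{\{T\in\Omega_d\,:\,e(T)=\nu_p(\mathfrak f)\}}\eta(T)^l\,\widetilde F_p(T,\beta_p)\,d\mu .$$
Multiply by $(4^r|d|\mathfrak f^2)^{-s}$ and sum over $\mathfrak f$ and $d$. This gives an identity of formal Dirichlet series,
$$L(s,\sigma)=4^{-rs}\,C\sum_{l=0,1}(-1)^{lr(r+1)/2}\sum_dc_h(|d|)\,|d|^{r-s}\prod_pP_l(u_p,w_p),\tag{6.3}$$
where $u_p/w_p=\beta_p$ and $u_pw_p=p^{\kappa+n-1/2-2s}$.

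### The Euler products

Put $s_0=s-r$ and $s_1=s$, so that $2s-n+j_l=2s_l$. For every $j$,
$$\prod_p(1-p^{-j}u_p^2)^{-1}(1-p^{-j}w_p^2)^{-1}=L(2s-n+j,f).$$
Proposition 4 therefore gives
$$|d|^{r-s}\prod_pP_l(u_p,w_p)=|d|^{-s_l}\,\frac{L(2s_l,f)}{L\big(2s_l-\kappa+1,(\frac d\cdot)\big)}\prod_{i=1}^rL(2s-n+2i+1-l,f).$$

For fundamental discriminants $d$ of sign $(-1)^\kappa=(-1)^{n/2}$, the Shimura correspondence [Ko] gives
$$\sum_{\mathfrak f\ge1}c_h(|d|\mathfrak f^2)\,\mathfrak f^{-2s}=c_h(|d|)\,\frac{L(2s,f)}{L\big(2s-\kappa+1,(\frac d\cdot)\big)}.\tag{6.4}$$
Hence (6.3) becomes
$$L(s,\sigma)=4^{-rs}\,C\sum_{l=0,1}(-1)^{lr(r+1)/2}\,L(s_l,h)\prod_{i=1}^rL(2s-n+2i+1-l,f).$$
All these series converge absolutely for $\operatorname{Re}s\gg0$. Since $2r=n-2$ and $r(r+1)/2=n(n-2)/8$, this is Theorem 1. ∎
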